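\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,url,hyperref}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\ed}[1]{\overset{#1}{\text{ --- }}}
\renewcommand{\setminus}{\smallsetminus}
\numberwithin{equation}{section}

\begin{document}

\title{Products of split conjugacy classes in alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge5$, we determine the product of any two conjugacy classes of $\AAA_n$ which are not conjugacy classes of $\SSS_n$. When $n\ge10$, this product contains $\AAA_n\setminus\{1\}$ if and only if the two sets of cycle lengths differ in at most four elements.
\end{abstract}

\maketitle

\section{Introduction}

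Let $\AAA_n<\SSS_n$ be the alternating and symmetric groups of degree $n$. Call a partition \emph{split} if its parts are odd and distinct. The permutations of a split cycle type form two conjugacy classes of $\AAA_n$, which we also call split. It goes back to Gleason \cite{Hu} that every even permutation is a product of two $n$-cycles, and many other classes of $\SSS_n$ are now known to have square $\AAA_n$ (see \cite{Be,LS,KLS}).

Larsen and Tiep \cite[Theorem~3]{LT} proved that $CD\supseteq\AAA_n\setminus\{1\}$ if $C$ and $D$ are split classes of the same type and $n$ is sufficiently large. Keller, Lifshitz, Marmor, and Sheinfeld \cite{KLMS} have since obtained $C^2\supseteq\AAA_n\setminus\{1\}$ for all classes with $|C|\ge|\AAA_n|^{1-\epsilon}$, for some $\epsilon>0$ and large $n$; for split classes they rely on \cite{LT}. When $C$ and $D$ are split of different types and $n$ is large, the work of Dona \cite{Do}, following Garonzi and Mar\'oti \cite{GM}, shows that $CD$ contains all sufficiently large classes.

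Here we find the product of two arbitrary split classes exactly, in every degree $n\ge5$. Write $\ell(\nu)$ for the number of parts of $\nu\vdash m$, put $d(\nu):=m-\ell(\nu)$, and call $\nu$ \emph{even} or \emph{odd} according to the parity of $d(\nu)$. If $\lambda,\mu,\nu\vdash m$ with $\lambda$ and $\mu$ split, we call $(\lambda,\mu,\nu)$ an \emph{admissible type} if
$$\nu\text{ is even}\quad\text{and}\quad d(\nu)\ge\ell(\lambda)+\ell(\mu)-2.$$
The \emph{union} of several types is formed by collecting their parts, separately in each coordinate.

\begin{theor}\label{main}
Let $n\ge5$, let $C$ and $D$ be split classes of $\AAA_n$ of types $\lambda$ and $\mu$, and let $g\in\AAA_n\setminus\{1\}$ have type $\nu$. Then $g\in CD$ if and only if $(\lambda,\mu,\nu)$ is a union of admissible types, with exactly three exceptions: $g\notin CD$ if $D=C^{-1}$ and
\begin{equation}\label{exc}
(\lambda,\nu)=\bigl((5),\,2^21\bigr),\quad\bigl((5,3),\,2^4\bigr),\quad\text{or}\quad\bigl((5,3,1),\,2^41\bigr).
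\end{equation}
\end{theor}

This identifies all pairs of split classes for which the conclusion of the Larsen--Tiep theorem holds. We regard split partitions as sets and denote symmetric difference by $\triangle$.

\begin{theor}\label{cover}
Let $n\ge10$, and let $C$ and $D$ be split classes of $\AAA_n$ of types $\lambda$ and $\mu$. Then $CD$ contains every $g\ne1$ whose type $\nu$ satisfies $d(\nu)\ge|\lambda\triangle\mu|-2$ and is even. Moreover,
$$CD\supseteq\AAA_n\setminus\{1\}\iff|\lambda\triangle\mu|\le4.$$
\end{theor}

For classes of different types, the main ingredient is a case of the Hurwitz existence problem.

\begin{theor}\label{hurwitz}
Let $\lambda,\mu,\nu\vdash n$, with $\lambda$ and $\mu$ split. There exist permutations of types $\lambda,\mu,\nu$ which have product $1$ and generate a transitive subgroup of $\SSS_n$ if and only if $(\lambda,\mu,\nu)$ is admissible.
\end{theor}

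That problem was previously settled when one of the partitions has one part \cite{EKS} or two parts \cite{BP}, when $\nu$ is the type of a single cycle \cite{Bo,Za}, and when $n$ is prime \cite{SWZ}.

We do not determine $CD$ when a factor is not split. The last theorem does, however, reduce that question to symmetric groups. Let $\tilde C$ be the $\SSS_n$-class containing $C$.

\begin{theor}\label{fusion}
If $n\ge10$ and $C,D$ are any non-trivial conjugacy classes of $\AAA_n$, then $CD\setminus\{1\}=\tilde C\tilde D\setminus\{1\}$.
\end{theor}

By \eqref{exc}, Theorems \ref{cover} and \ref{fusion} both fail for $n=9$. Our proofs replace asymptotic character bounds by constructions. They use the character tables of $\AAA_5,\AAA_6,\AAA_8,\AAA_9$ and the result of \cite{LT} on $n$-cycles, recalled as Lemma~\ref{cycles}.

\section{Weighted diagrams}

The construction in this section builds on the classical relation between trees and products of transpositions \cite{De}, and on the weighted trees of \cite{Bo,Za}.

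Permutations act on the right, and fixed points count as cycles. A \emph{triple} consists of permutations $x_1,x_2,x_3$ of a finite set with $x_1x_2x_3=1$; indices are read modulo $3$. The \emph{join of color $i$} at two points $\omega,\eta$ replaces $x_{i+1}$ and $x_{i+2}$ by $x_{i+1}\tau$ and $\tau x_{i+2}$, where $\tau=(\omega,\eta)$. The result is again a triple. If $j\ne i$ and $\omega,\eta$ lie in different cycles of $x_j$, these cycles merge, each forming a block of consecutive points in the new cycle.

A \emph{diagram} is a finite graph $\Gamma$, with positive integer weights on its vertices and colors $1,2,3$ on its edges, such that for each $i$ the graph $\Gamma_i$ obtained by deleting the edges of color $i$ is a forest. The total weights of the components of $\Gamma_i$ form a partition, and these three partitions are the \emph{type} of $\Gamma$. A \emph{model} of $\Gamma$ is a triple together with, for each $i$, a bijection from the components of $\Gamma_i$ to the cycles of $x_i$, taking weights to lengths. Writing $Z_i(v)$ for the cycle assigned to the component of $v$, we also require that $Z_1(v),Z_2(v),Z_3(v)$ meet pairwise, for every vertex $v$. Thus the cycles assigned to a connected component of $\Gamma$ lie in one orbit.

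To \emph{expand} a vertex of weight at least $3$, we lower its weight by $2$ and connect it to two new vertices of weight $1$, forming a triangle with one edge of each color. The type is unchanged, and a model of the new diagram is a model of the old one.

\begin{lem}\label{model}
A diagram of type $(\lambda,\mu,\nu)$ has a model if $d(\lambda)+d(\mu)+d(\nu)$ is even.
\end{lem}

\begin{proof}
If the total weight is $n$ and there are $V$ vertices and $E$ edges, then $d(\lambda)+d(\mu)+d(\nu)=3n-3V+2E$. So the number of vertices of even weight is even. Pair them off in any way, and delete all edges.

A vertex of odd weight $m$ has the model $(c,c,c^{-2})$, where $c$ is an $m$-cycle. A pair of vertices of weight $2$ has the model
$$(1,2)(3,4),\qquad(1,3)(2,4),\qquad(1,4)(2,3),$$
where the cycles through $1$ belong to one vertex and the remaining cycles to the other.

An edge $vv'$ of color $i$ is added to a model by a join of color $i$, at a point of $Z_{i+1}(v)\cap Z_{i+2}(v)$ and a point of $Z_{i+1}(v')\cap Z_{i+2}(v')$. The forest condition ensures that the cycles concerned are different. By repeated expansion we therefore get a model for any pair of vertices of even weight. Now take the disjoint union of all these models and restore the edges one at a time.
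\end{proof}

In the models just built for isolated vertices, $Z_1(v)$ and $Z_2(v)$ share all their points if $v$ has odd weight, and all but one otherwise.

A \emph{row} is an ordering of the parts of a partition of $n$. It divides $[0,n]$ into intervals, whose endpoints other than $0$ and $n$ are its \emph{cuts}. Three rows, no two of which have a cut in common, define a \emph{path diagram}. Its vertices are the intervals into which all the cuts together divide $[0,n]$, weighted by length, and each cut of the $i^{\mathrm{th}}$ row gives an edge of color $i$. Its type consists of the three given partitions.

\section{Classes of the same type}

This section proves the case $\lambda=\mu$ of Theorem~\ref{main}.

\begin{theorem}\label{same}
Let $n\ge5$, let $C$ and $D$ be split classes of the same type $\lambda\vdash n$, and let $g\in\AAA_n\setminus\{1\}$ have type $\nu$. Then $g\notin CD$ if and only if $D=C^{-1}$ and \eqref{exc} holds.
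\end{theorem}

We start from the known case $\ell(\lambda)=1$. For $m\ge7$ it is \cite[Theorem~1]{LT}, and for $m=5$ it is read off from the character table.

\begin{lem}\label{cycles}
Let $m\ge5$ be odd, and let $C,D$ be classes of $m$-cycles in $\AAA_m$. Then $CD$ contains all non-trivial elements of $\AAA_m$, except that it omits the involutions when $m=5$ and $D=C=C^{-1}$.
\end{lem}

By the formula of Frobenius, classes $C_i=x_i^{\AAA_n}$ satisfy $1\in C_1C_2C_3$ exactly when
\begin{equation}\label{frob}
\sum_{\chi\in\mathrm{Irr}(\AAA_n)}\frac{\chi(x_1)\chi(x_2)\chi(x_3)}{\chi(1)}
\end{equation}
is non-zero. For split $\lambda$, let $\Lambda$ be the self-conjugate partition with diagonal hook lengths $\lambda$. By \cite[Theorem~2.5.13]{JK}, the only irreducible characters distinguishing the two classes of type $\lambda$ are the two constituents $\varphi^\pm$ of the restriction of $\chi_\Lambda$. They are exchanged by odd permutations, and both equal $\chi_\Lambda/2$ on all other cycle types. This gives the following standard fact.

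\begin{lem}\label{independent}
If $C_1$ is split and neither $C_2$ nor $C_3$ has the same type as $C_1$, then \eqref{frob} is unchanged when $C_1$ is replaced by the other class of its type.
\end{lem}

Adapting a term from \cite{LT}, we say that $\lambda$ \emph{covers} $\nu$ if $CD$ contains an element of type $\nu$ for all classes $C,D$ of type $\lambda$. To prove this, it is enough to find two triples $x,x'$ of type $(\lambda,\lambda,\nu)$ with
\begin{equation}\label{opp}
x_1'=x_1^{h_1},\qquad x_2'=x_2^{h_2},\qquad h_1h_2\text{ odd},
\end{equation}
since these and their conjugates realize all four pairs $(C,D)$. Relation \eqref{opp} survives joins of color $i$ at $\omega,\eta$ in $x$ and at $\omega',\eta'$ in $x'$, provided that $h_j$ maps $\omega,\eta$ to $\omega',\eta'$ for each $j\in\{1,2\}\setminus\{i\}$.

\begin{lem}\label{switch}
Let $\Gamma$ be a diagram of type $(\lambda,\lambda,\nu)$, with $\lambda$ split and $\nu$ even. Then $\lambda$ covers $\nu$ in each of the following cases, where $Q$ denotes a subtree of $\Gamma$ with all its edges of color $3$.
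\begin{enumerate}[\rm(a)]
\item At most one vertex of $Q$ meets an edge of color $1$ or $2$, and the weights of $Q$ form an even partition $\rho$ of an odd number $m$, other than $1^m$, $(3)$, and $2^21$.
\item Some vertex of $\Gamma$ has weight at least $4$.
\item $Q$ has total weight at least $4$ or is a single vertex of weight $3$. Exactly two edges leave $Q$, namely $e$ of color $3$ and $e_0$ of color $i\in\{1,2\}$, and the branch of $\Gamma_{3-i}$ beyond $e_0$ has odd weight.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $v\in Q$ so that no other vertex of $Q$ meets an edge of color $1$ or $2$. Lemma~\ref{cycles} gives two models $x,x'$ of $Q$ satisfying \eqref{opp} with $h_1=1$. After conjugating $x'$ by a power of $x_1$, we may assume that some point $\omega$ lies in $Z_3(v)$ in both. After multiplying $h_2$ by a power of $x_2'$, we may assume that $h_2$ fixes $\omega$. Complete both triples to models of $\Gamma$ in the same way, using $\omega$ for every join at $Q$.

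(b) By expansion, we may assume that the vertex $v$ has weight $4$ or $5$. For weight $5$, use (a). For weight $4$, pair $v$ with another vertex $v'$ of even weight, which we may assume is $2$. This pair has the model
$$(1,5,6,2)(3,4),\qquad(1,3,5,6)(2,4),\qquad(1,5,4,6)(2,3).$$
Complete it to a model of $\Gamma$ twice, making all joins at $v$ first at the point $1$ and then at the point $5$. At $v'$, use the points $2,3,4$ for the colors $1,2,3$ respectively. Then \eqref{opp} holds with $h_1=(1,5,6,2)$ and $h_2=(1,3,5,6)^2$.

(c) Let $q$ be the weight of $Q$. Build a model as in Lemma~\ref{model}, pairing at most one vertex of $Q$ with a vertex outside $Q$, and leaving $e_0$ and $e$ to the end. Before these two joins, the cycles $Z_1,Z_2$ belonging to $Q$ have length $q$ and share at least $q-1$ points, or all three if $q=3$. The join for $e_0$ inserts a block of odd length into one of them. Exactly one of the two now has even length, and it contains $q$ consecutive points from its original support. So it has two consecutive points $\omega,\omega'\in Z_1\cap Z_2$. Make the last join once at $\omega$ and once at $\omega'$. Then \eqref{opp} holds, where $h_j$ is the power of the cycle $Z_j$ taking $\omega$ to $\omega'$.
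\end{proof}

A \emph{pair} $(\alpha;\rho)$ consists of a split partition $\alpha$ and a partition $\rho$ of the same number $N$. It is \emph{minimal} if no integer strictly between $0$ and $N$ is a subsum of both. Every pair is a union of minimal pairs.

A minimal pair has a path diagram of type $(\alpha,\alpha,\rho)$, in which $\rho$ may be ordered at will. Indeed, if $\alpha_1>\cdots>\alpha_k$, take as the first two rows
\begin{equation}\label{rows}
(\alpha_k,\alpha_1,\ldots,\alpha_{k-1})\quad\text{and}\quad(\alpha_1,\ldots,\alpha_{k-1},\alpha_k);
\end{equation}
their cuts strictly interlace.

Call $(\alpha;\rho)$ \emph{good} if $\lambda$ covers $\nu$ for every pair $(\lambda;\nu)$ with $\alpha\subseteq\lambda$, $\rho\subseteq\nu$, and $\nu$ even. If some diagram of type $(\alpha,\alpha,\rho)$ has one of the features (a)--(c) of Lemma~\ref{switch}, then $(\alpha;\rho)$ is good, because we can adjoin path diagrams for the remaining parts. Here $\rho$ itself need not be even.

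\begin{lem}\label{good}
Let $(\alpha;\rho)$ be a minimal pair with $p:=\alpha_1\ge7$. Then it is good, unless it is one of
$$(p;\,1^p),\qquad(p;\,2\,1^{p-2}),\qquad(7;\,2^31),\qquad(7,3;\,2^5).$$
\end{lem}

\begin{proof}
The letters (a)--(c) refer to Lemma~\ref{switch}. Suppose first that $\alpha=(p)$. If $\rho_1\ge4$, use (b). If $\rho$ is even, use (a). Otherwise $\rho$ has a part $2$; put it last and apply (a) to the other vertices.

Now let $\ell(\alpha)\ge2$, and let $s$ be the smallest part of $\alpha$. In the path diagram given by \eqref{rows}, the interval $[s,p]$ is bounded by edges of colors $1$ and $2$. The branches beyond them, in $\Gamma_2$ and $\Gamma_1$ respectively, both have odd weight $s$. If $\rho$ has no cut in $[s,p]$ and $p-s\ge4$, then (b) applies. If it has a cut there, then (c) applies whenever the portion of $[s,p]$ on one side of the cut has length at least $4$ or is a single vertex of weight $3$. One of these always happens if $p-s\ge6$.

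If $\alpha=(7,3)$, the same argument succeeds when $\rho_1\ge6$ and this part is put first. As $3$ is not a subsum of $\rho$, the other possibilities are
$$(4,5,1),\quad(4,4,2),\quad(4,4,1,1),\quad(2,2,4,2),\quad(5,5),\quad2^5.$$
In the first four, ordered as written, (c) applies. For $(5,5)$, apply (b) to the hexagon with weights $4,1,1,1,2,1$ in which the edges following these vertices have colors $2,3,1,2,1,3$.

There remain the cases $\alpha=(p,p-2)$, $(p,p-4)$, and $(p,p-2,p-4)$ with $t:=\alpha_2\ge5$. Each has a path diagram in which $t$ is the first cut of color $1$ or $2$. For two parts use \eqref{rows}, and for three use the rows $(t,s,p)$ and $(p,t,s)$. By (b), we may thus assume that $\rho_1\le3$.

Neither $p$ nor $t$ is a subsum of $\rho\vdash N$. If $\rho$ has at least two parts less than $3$ and not all its parts are $2$, then every integer in $[2,N-2]$ is a subsum. If $\rho$ has exactly one part less than $3$, its subsums fill two residue classes modulo $3$ in $[0,N]$, whereas $p\not\equiv t\pmod3$. So the parts of $\rho$ are all $2$ or all $3$. This excludes $\ell(\alpha)=3$, for then $N$ is odd and some part of $\alpha$ is divisible by $3$.

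Put $x=(1,2,\ldots,7)(8,9,\ldots,12)$. Suppose all parts of $\rho$ are $3$. If $t\ge7$, the path begins with weights $3,3,1$ or $3,3,3$, and (a) applies. Otherwise $\alpha=(7,5)$. For
$$y=(4,8,6,9,11,10,12)(1,3,5,7,2),\qquad h=(6,11),$$
both $x^{-1}y$ and $x^{-1}y^h$ have type $3^4$. This gives two triples satisfying \eqref{opp}, to which we adjoin a model for the remaining parts of $\lambda$ and $\nu$.

Finally, suppose all parts of $\rho$ are $2$. Let
$$y=(1,10,3,8,6,12,4)(9,2,11,7,5),\qquad y'=(1,5,3,10,7,8,12)(9,4,2,6,11).$$
Both $x^{-1}y$ and $x^{-1}y'$ have type $2^6$, and $y'=y^h$ for the odd permutation $h=(2,4,12,8,10,5,11)(6,7)$, which fixes $1$ and $9$. Form two paths, possibly empty, of total weights $p-7$ and $t-5$, with all weights $2$ and all colors $3$. Together with path diagrams for the remaining parts of $\lambda$ and $\nu$, they have a model by Lemma~\ref{model}. Attach the two paths to each of our triples by joins of color $3$, at $1$ and $9$ respectively. The resulting triples have type $(\lambda,\lambda,\nu)$ and satisfy \eqref{opp}.
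\end{proof}

\begin{prop}\label{seven}
A split partition $\lambda\vdash n$ with $\lambda_1\ge7$ covers every even $\nu\vdash n$ other than $1^n$.
\end{prop}

\begin{proof}
We use induction on $k=\ell(\lambda)$, the case $k=1$ being Lemma~\ref{cycles}. Let $f$ be the number of parts $1$ in $\nu$. If $f\ge\lambda_k$, we cancel the smallest part against fixed points, as in \cite[Lemma~2.1]{LT}: apply the induction hypothesis to the remaining parts, and adjoin $(c,c^{-1},1)$ for a $\lambda_k$-cycle $c$.

So assume $f<\lambda_k\le\lambda_1-2$, and decompose $(\lambda;\nu)$ into minimal pairs. By Lemma~\ref{good}, we may assume that the pair containing $\lambda_1$ is $(7,3;2^5)$ or $(7;2^31)$. In either case the rest $\nu'$ of $\nu$ is an odd partition, and we look for another good pair inside $(\lambda;\nu)$.

In the first case, $5\in\lambda$ and $\nu'$ is a partition of $5$ or $6$. If $2\in\nu'$, use $(7,5;2^6)$. Otherwise $\nu'$ is $(4,1)$, $(4,1,1)$, or $(6)$. We then use $(5;4,1)$, which is good by Lemma~\ref{switch}(b), or $(7,3;6,2,2)$.

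In the second case, $1\notin\lambda$ and $\nu'$ is a partition of $3$, $5$, or $8$. If $\nu'=(8)$, use $(7,3;8,2)$. If $\nu'$ has a part between $3$ and $7$, complete it by parts of $2^31$ to get a good pair $(7;\rho)$. Otherwise $\nu=2^a1^f$ with $a\ge4$ even. If $f\ge3$, use $(7;2^21^3)$. If $a\ge6$, then $5\in\lambda$, and we use $(7,5;2^6)$. Only $\lambda=(7,3)$, $\nu=2^41^2$ is left. Here $\Lambda=(4,3,2,1)$ has no rim hook of length $2$, so $\varphi^\pm$ vanish on $\nu$, and \eqref{frob} does not depend on the choice of the classes of type $\lambda$. It is non-zero by Lemma~\ref{model}.
\end{proof}

We can now establish Theorem~\ref{same}.

\begin{proof}
If $\nu=\lambda$, take a disjoint union of triples of $\lambda_i$-cycles, one for each part. By Lemma~\ref{cycles}, the three classes can be prescribed freely on the largest part, and hence in $\AAA_n$. So let $\nu\ne\lambda$. If $\lambda_1\ge7$, the result follows from Proposition~\ref{seven} and Lemma~\ref{independent}. The case $\lambda=(5)$ is in Lemma~\ref{cycles}.

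For $\lambda=(5,1)$, $(5,3)$, and $(5,3,1)$, we use the tables in \cite{Atlas}. Write $\varphi(g)$ for the common value of $\varphi^\pm(g)$. The sum \eqref{frob} for $C$, $D$, and the class of $g^{-1}$ is
$$T(g)+\theta\,\frac{\varphi(g)}{\varphi(1)},\qquad T(g):=\sum_\chi\frac{\chi(g)}{\chi(1)},$$
where $\chi$ runs over the irreducible characters with value $\pm1$ on $C$, and $\theta$ depends only on $C$ and $D$. For $n=6$ we have $T(g)\ge1$, $\theta\in\{3,-2\}$, and $|\varphi(g)|/\varphi(1)\le1/8$, so the sum is positive.

For $n=8$ the characters $\chi$ have degrees $1,7,14,21,28,56,64$, and for $n=9$ they have degrees $1,27,48,56,84,189,216$. In both cases $\varphi(1)=21$, while $\theta=8$ if $D=C^{-1}$ and $\theta=-7$ otherwise. Always $T(g)>1/2$, and $|\varphi(g)|\le1$ except as follows:
$$\begin{array}{c|cc|ccc}
\nu&2^4&3\,1^5&2^41&3\,1^6&3^3\\ \hline
T(g)&8/7&29/16&8/7&89/56&127/112\\
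\varphi(g)&-3&-3&-3&-3&3
\end{array}$$
Hence the sum vanishes exactly when $\theta=8$ and $\nu$ is $2^4$ or $2^41$.
\end{proof}

\section{Transitive products}

We turn to Theorem~\ref{hurwitz}. The plan is to order $\lambda$ and $\mu$ so that their cuts stay apart, and then to lay $\nu$ alongside them, using its parts $1$ to avoid coincidences for as long as possible. Any remaining coincidences disconnect the diagram, and we repair them by local changes.

Fix an admissible type $(\lambda,\mu,\nu)$ of size $n$, and put $r:=\ell(\lambda)+\ell(\mu)-1$. Given rows for $\lambda$ and $\mu$ without common cuts, let $P_1<\cdots<P_{r-1}$ be all their cuts, colored $1$ or $2$ according to the row. Put $P_0:=0$, $P_r:=n$, and $w_j:=P_j-P_{j-1}$. The first and last segments are whole parts. If two adjacent segments are not whole parts, their union is one. Therefore
\begin{equation}\label{parity}
w_1\text{ and }w_r\text{ are odd, and no two consecutive }w_j\text{ are even.}
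\end{equation}

\begin{lem}\label{order}
There are rows for $\lambda$ and $\mu$, without common cuts, such that
\begin{enumerate}[\rm(i)]
\item $w_j\ge2$ for $1<j<r$;
\item if $1<j<r-1$ and $w_j=3$, then $w_{j+1}\ge4$, unless $j=r-2$ and $(w_{r-1},w_r)=(2,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
When these parts are present, put $1$ first and $3$ last in $\lambda$, and put $3$ first and $1$ last in $\mu$. This settles $n\le4$. For $n\ge5$, call a part \emph{large} if it is at least $5$, and call a cut \emph{principal} if it separates two large parts. Each non-principal cut is $1$, $3$, $n-3$, or $n-1$, and is at distance at least $2$ from all other cuts. It suffices to order the large parts so that
\begin{itemize}
\item[$(*)$] any two principal cuts are at distance at least $2$, and no principal cut lies $3$ units after the start of a part $5$.
\end{itemize}
Indeed, (i) is then clear. If $w_j=3$ and $w_{j+1}\le3$ in (ii), neither segment is a whole part, so together they form a part $5$. The cut between them is not principal, so it is $n-3$.

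If a row has only one large part, every order satisfies $(*)$; note that if this part is $5$, then $n\le9$ and there are no principal cuts. So assume that each row has at least two large parts.

We build the rows from left to right, starting from their initial parts $1$ and $3$, if any. First add to the shorter row (to either, in case of a tie) its smallest large part. From now on, at most one part $5$ is unplaced. When one row is shorter than the other by $a\ge2$, call a large part $A$ of that row \emph{blocked} if $|A-a|\le1$ or $(A,a)=(5,3)$. Repeatedly add to the shorter row its smallest unplaced large part which is neither blocked nor the largest part of that row. This preserves $(*)$.

When the process stops, let $S$ be the shorter row, $T$ the longer, and $a$ the difference. Let $Y$ and $X$ be the largest parts of $S$ and $T$; both are unplaced. Let $x$ be the last part placed in $T$. If $T$ was shorter by $b\ge0$ when $x$ was chosen, then $b\le x-a$. Apart from $Y$, all unplaced large parts of $S$ are blocked, so there are at most two. If there are none, any completion works. In the other two cases, large parts whose positions we do not specify are placed afterwards in any order.

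\smallskip
\emph{One blocked part $W$.} Here $W\le a+2$. If $W\le a$ or $X\ge x+4$, replace $x$ by $X$ in $T$, and continue $S$ with $W,Y$. This works because $a+X-x\ge W+2$.

Otherwise $W>a$ and $X=x+2$. Continue $S$ with $Y,W$. The cut between these lies $Y-a\ge3$ beyond the end of $T$. As long as $T$ falls short of this cut, by $a'$ say, add to $T$ a large part other than $X$ which is not blocked for the difference $a'$. If there is none, add $X$. In that event, either $X$ is the last large part of $T$, or there is a blocked part $A$ with $a'-1\le A\le X-4$, so that $X$ passes the cut by at least $3$. Now $(*)$ can fail only if $W=5$ and a principal cut of $T$ lies $3$ units after its start. Such a cut is at least $n-5$, so it is followed by a part $5$ of $T$. This is impossible, as only one $5$ was unplaced.

\smallskip
\emph{Two blocked parts $a-1$ and $a+1$.} Here $a\ge6$ is even, $x\ge a+1$, and $Y\ge a+3$. Suppose $T$ has an unplaced part $A>x$ with $A\ne x+a$. Replace $x$ by $A,x$ in $T$, and continue $S$ with $a-1,a+1,Y$. Measured from the old end of $S$, the new principal cuts of $S$ are $a-1$ and $2a$. The part $A$ ends at the even number $a'=a+A-x$, where $a+2\le a'\ne2a$, and $x$ ends at $a'+x\ge2a+3$. So $(*)$ holds.

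Otherwise $X=x+a$, and every other unplaced large part of $T$ is less than $x$, hence was blocked when $x$ was chosen. Continue $S$ with $Y,a-1,a+1$. If $X$ is the only unplaced large part of $T$, we are done. If not, then $x-a\ge b\ge3$. Let $e_S,e_T\in\{0,1,3\}$ be the sizes of the small final parts of the two rows. If $x-a\ge2+e_S-e_T$, make $X$ the last large part of $T$. All new principal cuts of $T$ then lie inside $Y$, at distance at least $2$ from its ends. In the remaining case, $x-a=b=3$ and $e_S-e_T\ge2$, so the unplaced large parts of $T$ are $X$ and $5$. Place them in this order. The cut between them is $n-e_T-5$, which exceeds the last principal cut $n-e_S-a-1$ of $S$ by at least $4$.
\end{proof}

Fix such rows, and assume $r\ge2$. Let $f$ be the number of parts $1$ in $\nu$, and let $m:=n-f$. Lay the other parts of $\nu$ along $[0,m]$ in increasing order, with one modification: if $(w_{r-1},w_r)=(2,1)$, $\nu_1=3$, and $2\in\nu$, move one part $2$ to the end. Call an integer \emph{inner} if it lies in the interior of one of these parts. There are $d(\nu)\ge r-1$ inner integers, and of any two consecutive integers in $[0,m]$, at least one is inner.

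\begin{lem}\label{allocate}
There are integers $0=m_0<m_1<\cdots<m_r=m$, with $m_j-m_{j-1}\le w_j$ for all $j$, having the following property. If $0<j<r$ and $m_j$ is not inner, then $m_i=P_i-f$ for all $i\ge j-1$.
\end{lem}

\begin{proof}
For $0<j<r$, let $R_j$ be the $(r-j)^{\mathrm{th}}$ largest inner integer. By Lemma~\ref{order}(i),
$$R_j\ge m-2(r-j)+1\ge P_j-f.$$
We try to choose inner integers $m_j\in[P_j-f,R_j]$ successively. Let $t$ be the largest inner integer not exceeding $\min(m_{j-1}+w_j,R_j)$. Then $t>m_{j-1}$, because $1$ is inner and $w_j\ge2$ for $j>1$. If $t\ge P_j-f$, put $m_j:=t$ and continue. Otherwise $t\ne R_j$, so $t\ge m_{j-1}+w_j-1$. This forces $m_{j-1}=P_{j-1}-f$, and we put $m_i:=P_i-f$ for all $i\ge j$. In either event $m_{r-1}\ge P_{r-1}-f$, so $m-m_{r-1}\le w_r$.
\end{proof}

\emph{Cell $j$} is a path of total weight $w_j$ with all edges of color $3$. Its vertices are the pieces into which the parts of $\nu$ divide $[m_{j-1},m_j]$, weighted by length, followed by $w_j-(m_j-m_{j-1})$ vertices of weight $1$. If $m_j$ is inner, connect the two pieces which meet at $m_j$ by an edge of the color of $P_j$. If $0<j<r$ and $m_j$ is not inner, call $j$ a \emph{break}.

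The resulting diagram has type $(\lambda,\mu,\nu)$, except that at each break $j$ the part of $\lambda$ or $\mu$ passing over $P_j$ is severed. To \emph{repair} a break is to reconnect this part. The \emph{surplus} of a cell is its weight minus its number of vertices. To \emph{draw a unit} from a cell is to lower by $1$ the weight of one of its vertices of weight at least $2$. The surplus is thus the number of units available.

\begin{lem}\label{repair}
\begin{enumerate}[\rm(i)]
\item A break $j$ can be repaired by drawing two units from either one of the cells $j,j+1$, and one unit from the other.
\item Breaks $j$ and $j+1$ can be repaired together by drawing $1,2,1$ units from the cells $j,j+1,j+2$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, assume that $P_j$ has color $1$, and in (i) that the two units come from cell $j+1$. Let the units be drawn at $L$ in cell $j$, at $M$ and $M'$ (possibly equal) in cell $j+1$, and, in (ii), at $R$ in cell $j+2$. Add one of the following paths, in which each $\bullet$ is a new vertex of weight $1$:
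\begin{gather*}
M\ed1\bullet\ed3L\ed1\bullet\ed3\bullet\ed2M',\\
M\ed1\bullet\ed3L\ed1\bullet\ed3R\ed1\bullet\ed3\bullet\ed2M',\\
M\ed1\bullet\ed3L\ed1\bullet\ed3\bullet\ed2R\ed3\bullet\ed2M'.
\end{gather*}
The first is used for (i). The second and third are used for (ii), when $P_{j+1}$ has color $1$ and $2$ respectively. On deleting any one color, the path falls into pieces. Each piece either hangs from a single old vertex, or links the fragments of a severed part, meeting each fragment once. So no circuit arises. In each case the new vertices return to every part exactly the weight drawn from it.
\end{proof}

We are ready to prove Theorem~\ref{hurwitz}.

\begin{proof}
A transitive triple satisfies the Riemann--Hurwitz condition that $d(\lambda)+d(\mu)+d(\nu)$ is even and at least $2n-2$. For split $\lambda$ and $\mu$, this is admissibility. Conversely, if $r=1$, apply Lemma~\ref{model} to a path diagram. If $r\ge2$, we must repair all the breaks above.

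By Lemma~\ref{allocate}, a cell next to a break contains no part $1$ of $\nu$. All its vertices have weight at least $2$, except possibly one at an end where $m_i$ is inner. If its weight is $w$, then $w\ge2$ and its surplus is at least $\lfloor w/2\rfloor$. The surplus is at least $\lceil w/2\rceil$ if neither end is inner. Also, if such a cell contains a whole part $2$ of $\nu$, then all earlier parts on $[0,m]$ are $2$. (A part $2$ which was moved to the end straddles $m_{r-1}=m-1$, so it is not an exception.)

Divide the breaks into maximal runs of consecutive integers. Different runs involve different cells. In each run, group the breaks in twos from the left, leaving the last one over if the run has odd length.

\smallskip
First suppose that $j$ and $j+1$ are breaks and $w_{j+1}=2$. Then cell $j+1$ is a whole part $2$, and $w_j,w_{j+2}\ge3$ are odd by \eqref{parity}. So cell $j$ has weights $1,2,\ldots,2$. In particular $j>1$ and $j$ is the first break of its run, so $j$ and $j+1$ are grouped together. By Lemma~\ref{order}(ii), $w_j\ge5$. The colors of $P_j$ and $P_{j+1}$ differ, and by symmetry we take them to be $1$ and $2$. Let $R$ be the first vertex of cell $j+2$.

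If $R$ has weight at least $3$, lower its weight by $2$, connect it to the vertex of cell $j+1$ by an edge of color $2$, and attach to it a new vertex of weight $2$ by an edge of color $3$. This repairs $j+1$. Then repair $j$ by Lemma~\ref{repair}(i), drawing two units from cell $j$.

If $R$ has weight $2$, delete $R$, the vertex of cell $j+1$, and the last two vertices of cell $j$. These are four whole parts $2$. In their place, set aside a copy of the transitive triple
\begin{equation}\label{block}
(1,2,3,4)(5,6,7,8),\qquad(1,7,2,5,3,6)(4,8),\qquad(1,5)(2,6)(3,8)(4,7).
\end{equation}
Once a model for the rest has been built, we attach this triple by joins of color $3$, at the point $1$ to cell $j$ and at the point $8$ to cell $j+2$. This returns the missing $4$ and $4$ to two parts of $\lambda$, the missing $6$ and $2$ to two parts of $\mu$, and the four parts $2$ to $\nu$.

In both cases, the surplus of cell $j+2$ drops by exactly $1$.

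\smallskip
Every other group of two breaks is repaired by Lemma~\ref{repair}(ii). There are enough units, since each remaining cell between two breaks has weight at least $3$ and original surplus at least $2$, while the outer cells of a run have surplus at least $1$.

\smallskip
Finally, let $j$ be the last break in a run of odd length. Cell $j$ still has a unit available, and it has at least $(w_j-1)/2$ if $w_j$ is odd. So Lemma~\ref{repair}(i) applies if cell $j+1$ has surplus at least $2$. Otherwise the weights of cell $j+1$ are $(2)$ or $(2,1)$, and $j+1<r$.

We claim that $w_j$ is odd. For the weights $(2)$, this is \eqref{parity}. For the weights $(2,1)$, all earlier parts on $[0,m]$ are $2$. If $w_j$ were even, then $j-1$ would be a break, and $j-2$ would not, as $w_{j-1}$ would be odd. The run would then have length $2$, which proves the claim.

If $w_j\ge5$, or if $w_j=3$ and $j=1$, we can draw two units from cell $j$. By Lemma~\ref{order}(ii), the only other possibility is that $j=r-2>1$ and $(w_j,w_{j+1},w_{j+2})=(3,2,1)$. Then $m_j=m-3$, so the last part on $[0,m]$ is $3$. By our choice of order, all parts on $[0,m]$ are $3$. Hence $j-1$ is a break, and so is $j-2$, the run having odd length. Now $w_{j-1}$ is a multiple of $3$, and it is not $3$ by Lemma~\ref{order}(ii). So cell $j-1$ has surplus at least $4$. We therefore regroup, repairing $j-1$ and $j$ together, and repairing $j-2$ alone with two units from cell $j-1$.

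\smallskip
The final diagram has type $(\lambda,\mu,\nu)$, apart from the deletions made for copies of \eqref{block}. These deletions do not affect the parity condition of Lemma~\ref{model}. Take a model and attach the copies. The resulting triple has type $(\lambda,\mu,\nu)$, and it is transitive because every cell is linked to the next.
\end{proof}

\section{Arbitrary pairs of classes}

Combining the last two sections, we obtain Theorem~\ref{main}.

\begin{proof}
If $g=xy$ with $x\in C$ and $y\in D$, apply the necessity part of Theorem~\ref{hurwitz} on each orbit of $\langle x,y\rangle$. This shows that $(\lambda,\mu,\nu)$ is a union of admissible types.

Conversely, suppose it is such a union. If $\lambda=\mu$, use Theorem~\ref{same}, noting that the three types arising from \eqref{exc} are admissible. So let $\lambda\ne\mu$, and let $E$ be the class of $g^{-1}$. We need $1\in CDE$, a condition symmetric in the three classes. If $\nu\in\{\lambda,\mu\}$, apply Theorem~\ref{same} to the two classes of equal type. The third class is split, so it is neither trivial nor a class of involutions. If $\nu\notin\{\lambda,\mu\}$, Theorem~\ref{hurwitz} gives a triple of type $(\lambda,\mu,\nu)$. By Lemma~\ref{independent}, we may change its classes one at a time to $C,D,E$.
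\end{proof}

Theorem~\ref{cover} follows by counting parts.

\begin{proof}
Write $d(\nu)=2e>0$, and suppose $2e+2\ge|\lambda\triangle\mu|$. If $\ell(\lambda)+\ell(\mu)\le2e+2$, then $(\lambda,\mu,\nu)$ is admissible. Otherwise, since $\ell(\lambda)+\ell(\mu)$ is even, we can delete common parts from $\lambda$ and $\mu$ until exactly $2e+2$ parts remain in all. One of the reduced partitions has at least $e+1$ distinct odd parts, so their common size is at least $(e+1)^2\ge4e$. But $g$ moves at most $4e$ points. Hence $(\lambda,\mu,\nu)$ is the union of one admissible type containing all the non-trivial cycles of $g$ and the admissible types $((s),(s),1^s)$, where $s$ runs over the deleted parts. In both cases $g\in CD$ by Theorem~\ref{main}. If $|\lambda\triangle\mu|\le4$, this applies to every $g\in\AAA_n\setminus\{1\}$.

Conversely, suppose $CD$ contains a $3$-cycle, and decompose its type as in Theorem~\ref{main}. One admissible type contains the $3$-cycle and involves at most four parts of $\lambda$ and $\mu$ together. All the others have the form $((s),(s),1^s)$. So $|\lambda\triangle\mu|\le4$.
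\end{proof}

It remains to prove Theorem~\ref{fusion}.

\begin{proof}
Let $1\ne g\in\tilde C\tilde D$, and let $E$ be the $\AAA_n$-class of $g^{-1}$. If two of $C,D,E$ have the same split type, then $1\in CDE$ by Theorem~\ref{same}, because the third is non-trivial and $n\ge10$. Otherwise, start from $1\in\tilde C\tilde D\tilde E$ and apply Lemma~\ref{independent} to each split class in turn. In either case $g\in CD$.
\end{proof}

\begin{thebibliography}{KLMS}

\bibitem[BP]{BP}
F.~Baroni and C.~Petronio,
Solution of the Hurwitz problem with a length-2 partition.
\textit{Illinois J.\ Math.} \textbf{68} (2024).

\bibitem[Be]{Be}
E.~Bertram,
Even permutations as a product of two conjugate cycles.
\textit{J.\ Combin.\ Theory Ser.\ A} \textbf{12} (1972), 368--380.

\bibitem[Bo]{Bo}
G.~Boccara,
Cycles comme produit de deux permutations de classes donn\'ees.
\textit{Discrete Math.} \textbf{38} (1982), 129--142.

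\bibitem[C+]{Atlas}
J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, and R.~A.~Wilson,
Atlas of finite groups. Oxford University Press, 1985.

\bibitem[De]{De}
J.~D\'enes,
The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs.
\textit{Publ.\ Math.\ Inst.\ Hungar.\ Acad.\ Sci.} \textbf{4} (1959), 63--71.

\bibitem[Do]{Do}
D.~Dona,
Products of three conjugacy classes in the alternating group, arXiv:2505.06012.

\bibitem[EKS]{EKS}
A.~L.~Edmonds, R.~S.~Kulkarni, and R.~E.~Stong,
Realizability of branched coverings of surfaces.
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{282} (1984), 773--790.

\bibitem[GM]{GM}
M.~Garonzi and A.~Mar\'oti,
Alternating groups as products of four conjugacy classes, arXiv:2006.07703.

\bibitem[Hu]{Hu}
D.~Husemoller,
Ramified coverings of Riemann surfaces.
\textit{Duke Math.\ J.} \textbf{29} (1962), 167--174.

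\bibitem[JK]{JK}
G.~James and A.~Kerber,
The representation theory of the symmetric group.
Addison-Wesley, Reading, Mass., 1981.

\bibitem[KLMS]{KLMS}
N.~Keller, N.~Lifshitz, A.~Marmor, and O.~Sheinfeld,
The robust Thompson's conjecture for alternating groups, arXiv:2609.31453.

\bibitem[KLS]{KLS}
N.~Keller, N.~Lifshitz, and O.~Sheinfeld,
Improved covering results for conjugacy classes of symmetric groups via hypercontractivity, arXiv:2310.18107.

\bibitem[LS]{LS}
M.~Larsen and A.~Shalev,
Characters of symmetric groups: sharp bounds and applications.
\textit{Invent.\ Math.} \textbf{174} (2008), 645--687.

\bibitem[LT]{LT}
M.~Larsen and Pham Huu Tiep,
Squares of conjugacy classes in alternating groups, arXiv:2305.04806.

\bibitem[SWZ]{SWZ}
J.~Song, H.~Wen, and Z.~Zhang,
The Hurwitz existence problem in prime degree, arXiv:2609.20572.

\bibitem[Za]{Za}
U.~Zannier,
On Davenport's bound for the degree of $f^3-g^2$ and Riemann's existence theorem.
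\textit{Acta Arith.} \textbf{71} (1995), 107--137.

\end{thebibliography}
\end{document}
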